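\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont}
\usepackage[colorlinks]{hyperref}
\usepackage[sc]{mathpazo}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{A direct approach to the location and shape of small optimal favorable regions in a Neumann spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
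\maketitle

\begin{abstract}
Consider a set of volume $\delta$ which minimizes the positive principal eigenvalue of a Neumann problem with indefinite bang-bang weight in a bounded domain of $\R^N$, $N\ge2$. Ferreri, Mazzoleni, Pellacci and Verzini proved that, as $\delta\to0$, this set concentrates at a boundary point of maximal mean curvature and is $C^{1,1}$ nearly spherical, with asymmetry $o(\delta^{1/(2N)})$ in $L^2$. We give a short proof of these results, which needs neither transmission problems nor a quantitative stability inequality. It applies to $C^{2,1}$ domains and gives the optimal rate $\delta^{1/N}$ for the asymmetry, in the $C^{1,1}$ norm.
\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49R05, 49Q10; 35P15, 35R35, 92D25.}

\section{Introduction}

Fix $N\ge2$ and $\beta>0$. For an open set $G\subset\R^N$, a measurable set $D\subset G$ and $u\in H^1(G)$, write
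\[
m_D:=(1+\beta)\ind{D}-\beta,\qquad
\Rcal_G(D,u):=\frac{\int_G|\nabla u|^2}{\int_G m_Du^2},\qquad
\lambda(D,G):=\inf\Big\{\Rcal_G(D,u):\int_G m_Du^2>0\Big\}.
\]
Throughout the paper $\Omega\subset\R^N$ is a bounded domain with boundary of class $C^{2,1}$. We are concerned with the problem
\[
\Lambda(\delta):=\min\big\{\lambda(D,\Omega):D\subset\Omega,\ |D|=\delta\big\},\qquad 0<\delta<\frac{\beta|\Omega|}{\beta+1}.
\]
By \cite{LY} the minimum is attained, and up to a null set a minimizer is a superlevel set $D_\delta=\{u_\delta>t_\delta\}$, $t_\delta>0$, of a positive solution of
\[
-\Delta u_\delta=\Lambda(\delta)\,m_{D_\delta}u_\delta\quad\text{in }\Omega,\qquad
\partial_\nu u_\delta=0\quad\text{on }\partial\Omega .
\]
By elliptic regularity, $u_\delta\in W^{2,p}(\Omega)$ for all $p<\infty$. For each $\delta$ we fix an arbitrary minimizer.

The problem comes from population dynamics \cite{CC}. A species which diffuses in $\Omega$, with logistic growth and favorable region $D$, survives exactly when its motility is below $1/\lambda(D,\Omega)$. Thus $D_\delta$ is the best arrangement of a given amount of resources. We refer to \cite{LLNP} for general properties of the minimizers.

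The regime $\delta\to0$ was analyzed by Mazzoleni, Pellacci and Verzini in \cite{MPV}. Let $r_2$ be defined by $|B_{r_2}|=2$, and let $m:=m_{B_{r_2}}$. The limit problem, solved by symmetrization in \cite[Section 2]{MPV}, is
\begin{equation}\label{eq:I}
I:=\min\big\{\lambda(A,\R^N_+):A\subset\R^N_+,\ |A|=1\big\}=\lambda(B_{r_2}^+,\R^N_+)=\lambda(B_{r_2},\R^N).
\end{equation}
The last two values are attained by a positive, radially decreasing function $w\in C^{1,1}(\R^N)$, which we normalize by $w(r_2)=1$. It satisfies
\begin{equation}\label{eq:w}
-\Delta w=Imw\ \text{ in }\R^N,\qquad w(r)\sim c_1r^{\frac{1-N}{2}}e^{-\sqrt{I\beta}\,r},\quad w'(r)\sim-c_2r^{\frac{1-N}{2}}e^{-\sqrt{I\beta}\,r}\quad\text{as }r\to\infty,
\end{equation}
with $c_1,c_2>0$. Besides \eqref{eq:I} and \eqref{eq:w}, we take from \cite{MPV} only the following qualitative facts.

\begin{theorem}[\cite{MPV}]\label{thm:MPV}
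For small $\delta$, the function $u_\delta$ has exactly one local maximum point $P_\delta$ in $\overline\Omega$, and $P_\delta\in\partial\Omega$. As $\delta\to0$ one has $\delta^{2/N}\Lambda(\delta)\to I$, and there are radii $r_\pm=\delta^{1/N}(r_2+o(1))$ such that
\[
B_{r_-}(P_\delta)\cap\Omega\subset D_\delta\subset B_{r_+}(P_\delta).
\]
\end{theorem}

The position of $P_\delta$ and the finer shape of $D_\delta$ were left open in \cite{MPV}. Starting from Theorem \ref{thm:MPV}, both were determined by Ferreri, Mazzoleni, Pellacci and Verzini in \cite{FMPV}. The purpose of this paper is to give a simpler proof of their two main theorems. To state the first one, let $H_P$ be the mean curvature of $\partial\Omega$ at $P$, and set
\begin{equation}\label{eq:Gamma}
\widehat H:=\max_{P\in\partial\Omega}H_P,\qquad
\gamma:=\frac1{N+1}\int_{\R^N_+}|\nabla w|^2y_N\,dy,\qquad
\Gamma:=\frac{2(N-1)\gamma}{\int_{\R^N_+}|\nabla w|^2}.
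\end{equation}

\begin{theorem}\label{thm:location}
As $\delta\to0$,
\begin{enumerate}
\item $H_{P_\delta}\to\widehat H$;
\item $\Lambda(\delta)=I\delta^{-2/N}\big(1-\Gamma\widehat H\delta^{1/N}+o(\delta^{1/N})\big)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{FMPV}. As in that paper, and following an idea of del Pino and Felmer \cite{dPF}, the lower bound comes from using the optimizer as a competitor in the limit problem. The simplification is to flatten the boundary by a vertical shear. Since a shear preserves volume, it changes neither the constraint nor the denominator of the Rayleigh quotient. A single computation then gives the constant $\Gamma$ and both bounds.

The second theorem is obtained in a stronger form.

\begin{theorem}\label{thm:shape}
There are $\overline\delta,C>0$ such that, for every $\delta\in(0,\overline\delta)$,
\begin{equation}\label{eq:polar}
D_\delta=\left\{x\in\Omega:|x-P_\delta|<\delta^{1/N}\left(r_2+\rho_\delta\left(\frac{x-P_\delta}{|x-P_\delta|}\right)\right)\right\},
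\end{equation}
where $\rho_\delta\in C^{1,1}(\sphere^{N-1})$ and
\[
\|\rho_\delta\|_{C^{1,1}(\sphere^{N-1})}\le C\delta^{1/N}.
\]
\end{theorem}

In \cite[Theorem 1.3]{FMPV} the boundary is of class $C^{3,\theta}$, the center in \eqref{eq:polar} is a point $Q_\delta\in\partial\Omega$ with $|Q_\delta-P_\delta|=o(\delta^{1/N})$, and the conclusions are $\|\rho_\delta\|_{C^{1,1}}\to0$ and $\|\rho_\delta\|_{L^2}=o(\delta^{1/(2N)})$. All of this follows from Theorem \ref{thm:shape}, with $Q_\delta=P_\delta$. The rate $\delta^{1/N}$ is optimal (Remark \ref{rmk:sharp}).

The proof in \cite{FMPV} relies on the regularity theory for transmission problems \cite{CSS,Dong} and on a quantitative stability inequality for the ball, due to Ferreri and Verzini \cite{FV}. The same tools are used for Dirichlet and periodic conditions \cite{FV,V}. Instead we linearize, although the jump of the weight is regarded in \cite{MPV,FMPV} as an obstacle to doing so. Near the free boundary we write the rescaled eigenfunction as
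\[
w\big(|x|+\zeta(x)\big).
\]
Then $\zeta$ solves a linear equation with bounded coefficients and a source of order $\delta^{1/N}$, and on the free boundary it equals $-\rho_\delta$. Compactness and separation of variables give $\zeta=O(\delta^{1/N})$. The $C^{1,1}$ bound follows by subtracting from $\zeta$ an explicit function, which cancels the jump in the equation at one given point.

Several ingredients have well-known precedents. Blow-up with reflection, and linearization around a nondegenerate profile, go back to Ni and Takagi \cite{NT1,NT2}. Equations with a Heaviside nonlinearity have been linearized in the study of vortex patches, see e.g.\ \cite{CPY}. Composing a solution with the inverse of a profile is a standard device for phase transitions \cite{ESS}. Lemma \ref{lem:decay} is an instance of Agmon's method \cite{Ag}, and Lemma \ref{lem:pointwise} is an elementary pointwise Schauder estimate in the spirit of \cite{CZ}.

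\medskip
\textbf{Structure of the paper.} Section \ref{sec:blowup} sets up the blow-up, and Section \ref{sec:expansion} proves Theorem \ref{thm:location}. In Section \ref{sec:quant} we estimate the distance between the rescaled eigenfunction and $w$. Theorem \ref{thm:shape} is deduced in Section \ref{sec:polar}.

\medskip
\textbf{Notation.}
\begin{itemize}
\item $\eps:=\delta^{1/N}$, and $\delta$ is always assumed to be small. Constants $C,c,C_R>0$ do not depend on $\delta$.
\item $x=(x',x_N)$, $\R^N_+=\{x_N>0\}$, $B_r=B_r(0)$, $B_r^+=B_r\cap\R^N_+$, and $\nu$ is the outer unit normal.
\item Radial functions, such as $w$ and $m$, are identified with their profiles.
\item $a:D^2u=\sum_{i,j}a_{ij}\partial_{ij}u$, and $s^+=\max\{s,0\}$.
\item $p:=4N$, so that $W^{2,p}$ embeds compactly in $C^{1,1/2}$ on smooth bounded sets.
\item The \emph{interior estimate} is \cite[Theorem 9.11]{GT}: if $u\in W^{2,p}(G)$ solves $a:D^2u+b\cdot\nabla u+cu=f$, with $a$ Lipschitz and uniformly elliptic and $b,c$ bounded, then $\|u\|_{W^{2,p}(G')}\le C(\|u\|_{L^p(G)}+\|f\|_{L^p(G)})$ for $G'\Subset G$. Here $C$ depends only on $N,G,G'$ and the bounds on the coefficients.
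\end{itemize}

\section{Decay and blow-up of the eigenfunctions}\label{sec:blowup}

Given $P\in\partial\Omega$, take Euclidean coordinates with origin $P$ and $\nu(P)=-e_N$. In a ball $B_\kappa$, the domain is the epigraph of a function $\psi\in C^{2,1}(\R^{N-1})$ with
\[
\psi(0)=0,\qquad\nabla\psi(0)=0,\qquad\Delta\psi(0)=(N-1)H_P,\qquad\|\psi\|_{C^{2,1}}\le C,
\]
where $\kappa$ and $C$ do not depend on $P$. Thus, in $B_{\kappa/\eps}$, the set $\Omega_\eps:=\Omega/\eps$ is the epigraph of $\psi_\eps(x'):=\psi(\eps x')/\eps$. We have $\|\psi_\eps\|_{C^{2,1}(\{|x'|<R\})}\le C_R\eps$ for every $R$, and
\begin{equation}\label{eq:psi}
|\nabla\psi_\eps(x')|\le C\min\{1,\eps|x'|\},\qquad|\nabla\psi_\eps(x')-\eps D^2\psi(0)x'|\le C\eps^2|x'|^2 .
\end{equation}

Unless otherwise stated we take $P=P_\delta$, and we set
\[
U(x):=\frac{u_\delta(\eps x)}{t_\delta},\qquad E:=\frac{D_\delta}{\eps}=\{U>1\},\qquad\mu:=\eps^2\Lambda(\delta).
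\]
Then $|E|=1$, $U(0)=\max U$, and
\begin{equation}\label{eq:U}
-\Delta U=\mu\,m_EU\quad\text{in }\Omega_\eps,\qquad\partial_\nu U=0\quad\text{on }\partial\Omega_\eps .
\end{equation}
Theorem \ref{thm:MPV} states that
\begin{equation}\label{eq:incl}
\mu\to I,\qquad B_{r_2-o(1)}\cap\Omega_\eps\subset E\subset B_{r_2+o(1)} .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $k:=\sqrt{I\beta/2}$. Then $\|e^{k|x|}U\|_{H^1(\Omega_\eps)}\le C\,U(0)$.
\end{lemma}
\begin{proof}
Testing \eqref{eq:U} with $e^{2k|x|}U$ gives
\[
\int_{\Omega_\eps}|\nabla(e^{k|x|}U)|^2+(\mu\beta-k^2)\int_{\Omega_\eps}e^{2k|x|}U^2=\mu(1+\beta)\int_Ee^{2k|x|}U^2,
\]
and the claim follows from \eqref{eq:incl}.
\end{proof}

Next we extend $U$ across the boundary, so that only interior estimates will be needed. We use the chart of \cite{NT1,MPV} with the derivatives of $\psi$ replaced by finite differences, which avoids any loss of regularity.

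\begin{proposition}\label{prop:ext}
The function $U$ has an extension $v$ with the following properties. For every $R>0$ and small $\delta$, we have $v\in W^{2,p}(B_R)$, $v=U$ in $B_R\cap\Omega_\eps$, and
\begin{equation}\label{eq:v}
-a:D^2v=\mu\,m_{\{v>1\}}v+h\quad\text{in }B_R,\qquad\|a-\Id\|_{C^{0,1}(B_R)}+\|h\|_{C^{0,1/2}(B_R)}\le C_R\eps,
\end{equation}
with $a$ symmetric. Moreover $\|v\|_{W^{2,p}(B_R)}\le C_R$, $v\to w$ in $C^1(\overline B_R)$ as $\delta\to0$, and
\begin{equation}\label{eq:vU}
\|v-w\|_{L^\infty(B_R)}\le\|U-w\|_{L^\infty(\Omega_\eps)}+C_R\eps .
\end{equation}
\end{proposition}
\begin{proof}
All the estimates below are meant on an arbitrary fixed ball. Define
\[
\Phi_j(y):=y_j-\psi_\eps(y'+y_Ne_j)+\psi_\eps(y')\quad(j<N),\qquad\Phi_N(y):=y_N+\psi_\eps(y').
\]
Then $\Phi$ is a diffeomorphism with $\|\Phi-\mathrm{id}\|_{C^{2,1}}\le C\eps$. It maps $\{y_N=0\}$ to $\partial\Omega_\eps$ and $\{y_N>0\}$ to $\Omega_\eps$, and $\partial_N\Phi(y',0)=(-\nabla\psi_\eps(y'),1)$ is normal to $\partial\Omega_\eps$. For $y_N>0$, the function $V:=U\circ\Phi$ solves
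\begin{equation}\label{eq:V}
-\tilde a:D^2V=\mu\,m_{\{V>1\}}V+b\cdot\nabla V,\qquad\tilde a:=(D\Phi^TD\Phi)^{-1},\quad b:=(\Delta\Phi^{-1})\circ\Phi,
\end{equation}
where $\|\tilde a-\Id\|_{C^{0,1}}+\|b\|_{C^{0,1}}\le C\eps$. On $\{y_N=0\}$ we have $\partial_NV=0$, and $\tilde a_{jN}=0$ for $j<N$. Extend $\tilde a_{jN}=\tilde a_{Nj}$ ($j<N$) and $b_N$ oddly in $y_N$, and extend $V$ and the other coefficients evenly. Then $V\in W^{2,p}$ solves \eqref{eq:V} in the whole ball, $\tilde a$ keeps its Lipschitz bound, $|b|\le C\eps$, and $b\cdot\nabla V$ is even in $y_N$.

Since $0<V\le U(0)$, the interior estimate bounds $V/U(0)$ in $W^{2,p}_\loc$. Let $V_\infty$ be its $C^1_\loc$ limit along a sequence $\delta\to0$. Then $V_\infty(0)=1$, $V_\infty\in H^1(\R^N)$ by Lemma \ref{lem:decay}, and $-\Delta V_\infty=ImV_\infty$ by \eqref{eq:incl}. Hence $V_\infty=w/w(0)$. (Otherwise $|V_\infty-w/w(0)|$ would attain $\lambda(B_{r_2},\R^N)$ and vanish at $0$, against the strong maximum principle.) By \eqref{eq:incl}, $V=1$ at some point of modulus $r_2+o(1)$. As $w(r_2)=1$, we obtain $U(0)\to w(0)$. Therefore $V$ is bounded in $W^{2,p}_\loc$ and $V\to w$ in $C^1_\loc$. Also $\|b\cdot\nabla V\|_{C^{0,1/2}}\le C\eps$, because this holds for $y_N\ge0$ and the function is even.

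Now let $v:=V\circ\Phi^{-1}$. It has the stated bound and limit, and by the chain rule it satisfies \eqref{eq:v} with
\[
a\circ\Phi=D\Phi\,\tilde a\,D\Phi^T,\qquad h\circ\Phi=b\cdot\nabla V+\sum_{i=1}^N(\tilde a:D^2\Phi_i)\,(\partial_iv)\circ\Phi .
\]
Finally, if $x=\Phi(y)$ and $\hat x:=\Phi(y',|y_N|)\in\overline{\Omega}_\eps$, then $v(x)=U(\hat x)$ and $\big||x|-|\hat x|\big|\le C\eps$. This gives \eqref{eq:vU}.
\end{proof}

\section{Sharp expansion with the curvature}\label{sec:expansion}

In this section we prove Theorem \ref{thm:location}. For a point $P\in\partial\Omega$, possibly depending on $\delta$, consider the shear
\[
S(y):=(y',y_N+\psi_\eps(y')).
\]
It preserves volume, fixes the origin, and maps $\R^N_+$ onto the epigraph of $\psi_\eps$. By \eqref{eq:psi}, $S$ and $S^{-1}$ are uniformly Lipschitz, and $S\to\mathrm{id}$ in $C^1_\loc$.

\begin{lemma}\label{lem:shear}
Let $F=F_\delta\subset\Omega_\eps\cap B_{\kappa/\eps}$, and let $f=f_\delta\in H^1(\Omega_\eps)$ vanish outside a compact subset of $B_{\kappa/\eps}$, with $\int m_Ff^2>0$. Let $g\in H^1(\R^N_+)$ be $f\circ S$, extended by zero. Assume that $\int|x|^2|\nabla f|^2\le C$, and that $g\to w$ in $H^1(B_R^+)$ for every $R$. Then
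\[
\Rcal_{\Omega_\eps}(F,f)=\big(1-\Gamma H_P\,\eps+o(\eps)\big)\,\Rcal_{\R^N_+}(S^{-1}(F),g).
\]
\end{lemma}
\begin{proof}
The two quotients have the same denominator. For the numerators, write $\nabla'$ for the gradient in $y'$. Since $(\nabla f)\circ S=(\nabla'g-\partial_Ng\,\nabla\psi_\eps,\ \partial_Ng)$ and $\int|y|^2|\nabla g|^2\le C$, \eqref{eq:psi} yields
\[
\int_{\Omega_\eps}|\nabla f|^2=\int_{\R^N_+}|\nabla g|^2-2\eps\int_{\R^N_+}\partial_Ng\;\nabla'g\cdot D^2\psi(0)y'+O(\eps^2).
\]
The assumptions imply $\int_{\R^N_+}(1+|y|)|\nabla g-\nabla w|^2\to0$. Hence, up to $o(1)$, the last integral is
\[
\sum_{i,j<N}\partial_{ij}\psi(0)\int_{\R^N_+}|\nabla w|^2\,y_N\frac{y_iy_j}{|y|^2}\,dy=\gamma\,\Delta\psi(0)=(N-1)\gamma H_P .
\]
Here we used polar coordinates and the fact that $\theta\mapsto\theta'$ carries the measure $\theta_N\,d\theta$ on the upper hemisphere to the Lebesgue measure on the unit ball of $\R^{N-1}$, where $\theta_i\theta_j$ has mean $\delta_{ij}/(N+1)$. Since $\int|\nabla g|^2\to\int_{\R^N_+}|\nabla w|^2$, the lemma follows from \eqref{eq:Gamma}.
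\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:location}]
Fix $\chi\in C_c^\infty(B_\kappa)$ with $\chi=1$ near $0$, and let $\chi_\eps(x):=\chi(\eps x)$.

First choose $P$ with $H_P=\widehat H$, and take $F=S(B_{r_2}^+)$ and $f=\chi_\eps\cdot(w\circ S^{-1})$. By \eqref{eq:w}, $\|g-w\|_{H^1(\R^N_+)}=O(e^{-c/\eps})$ and Lemma \ref{lem:shear} applies. Since $|F|=1$,
\[
\mu\le\Rcal_{\Omega_\eps}(F,f)=\big(1-\Gamma\widehat H\eps+o(\eps)\big)\big(I+o(\eps)\big).
\]

Next choose $P=P_\delta$, and take $F=E$ and $f=\chi_\eps U$. By Lemma \ref{lem:decay} and Proposition \ref{prop:ext}, $\|f-U\|_{H^1(\Omega_\eps)}=O(e^{-c/\eps})$, $\int m_EU^2=\mu^{-1}\int|\nabla U|^2\ge c$, and Lemma \ref{lem:shear} applies again. Since $|S^{-1}(E)|=1$, \eqref{eq:I} gives
\[
\mu+o(\eps)=\Rcal_{\Omega_\eps}(E,f)\ge\big(1-\Gamma H_{P_\delta}\eps+o(\eps)\big)\,I .
\]
As $\Gamma>0$ and $H_{P_\delta}\le\widehat H$, these two inequalities prove both claims.
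\end{proof}

\section{Quantitative estimates}\label{sec:quant}

From now on $P=P_\delta$. By Theorem \ref{thm:location} we have $|\mu-I|\le C\eps$. The aim of this section is the following estimate.

\begin{theorem}\label{thm:rate}
The quantity $\sigma:=\|U-w\|_{L^\infty(\Omega_\eps)}$ satisfies $\sigma\le C\eps$.
\end{theorem}

The profile $w$ solves
\begin{equation}\label{eq:ode}
w''+\frac{N-1}{r}w'+Imw=0 .
\end{equation}
Integrating $(r^{N-1}w')'$ from $0$ or from $\infty$, we see that $w'(r)<0$ for all $r>0$. So the inverse function $w^{-1}$ is locally $C^{1,1}$ on $(0,w(0))$. Consider the annuli
\[
\Acal:=\big\{\big||x|-r_2\big|<r_2/2\big\},\qquad\Acal':=\big\{\big||x|-r_2\big|<r_2/4\big\},
\]
and define on $\Acal$
\[
d:=w^{-1}(v),\qquad\zeta:=d-|x|,\qquad Q:=a\nabla d\cdot\nabla d .
\]
By Proposition \ref{prop:ext}, $d$ is bounded in $W^{2,p}(\Acal)$, $\zeta\to0$ in $C^1(\overline\Acal)$, $Q\to1$ uniformly, and $|\zeta|\le C(\sigma+\eps)$. Note that $v>1$ if and only if $d<r_2$.

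\begin{lemma}\label{lem:zeta}
We have $a:D^2\zeta=g_0+g_1\ind{\{d<r_2\}}$ in $\Acal$, where
\[
\|\zeta\|_{W^{2,p}(\Acal')}+\|g_0\|_{C^{0,1/2}(\Acal')}+\|g_1\|_{C^{0,1/2}(\Acal')}\le C(\sigma+\eps).
\]
\end{lemma}
\begin{proof}
The set $\{d=r_2\}$ is null, since $\nabla d\ne0$. Substituting $v=w(d)$ in \eqref{eq:v} we get, almost everywhere,
\[
w'(d)\,a:D^2d+w''(d)\,Q=-\mu\,m(d)w(d)-h .
\]
Eliminate $w''$ by \eqref{eq:ode}, and subtract $a:D^2|x|=\frac{N-1}{|x|}+(a-\Id):D^2|x|$. The result is
\[
a:D^2\zeta=\frac{N-1}{d}\Big(Q-1-\frac{\zeta}{|x|}\Big)+m(d)\frac{w(d)}{w'(d)}\big(I(Q-1)+I-\mu\big)-\frac{h}{w'(d)}-(a-\Id):D^2|x|,
\]
where
\[
Q-1=\big(\nabla d+\nabla|x|\big)\cdot\nabla\zeta+(a-\Id)\nabla d\cdot\nabla d .
\]
The only discontinuous factor is $m(d)=(1+\beta)\ind{\{d<r_2\}}-\beta$. So the right-hand side equals $g_0+g_1\ind{\{d<r_2\}}$, with
\[
g_i=b_i\cdot\nabla\zeta+c_i\zeta+\eps f_i,\qquad b_i,\ c_i,\ f_i\ \text{ bounded in }C^{0,1/2}(\Acal).
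\]
In particular $\zeta$ solves a linear equation with bounded coefficients and a source of size $O(\eps)$. The interior estimate gives the bound on $\zeta$, and the bounds on $g_0,g_1$ follow from $W^{2,p}\subset C^{1,1/2}$.
\end{proof}

The next lemma expresses the nondegeneracy of $w$.

\begin{lemma}\label{lem:nondeg}
Let $\phi$ be a bounded function on $\R^N$ which solves $-\Delta\phi=Im\phi$ in $\R^N\setminus\partial B_{r_2}$. If $\phi/w'$ is of class $C^1$ in $\Acal'$ and $\nabla\phi(0)=0$, then $\phi\equiv0$.
\end{lemma}
\begin{proof}
Let $Y$ be a spherical harmonic, with eigenvalue $\omega$. It suffices to show that $f(r):=\int_{\sphere^{N-1}}\phi(r\theta)Y(\theta)\,d\theta$ vanishes. This function is bounded, $q:=f/w'$ belongs to $C^1(0,\infty)$, and
\begin{equation}\label{eq:mode}
f''+\frac{N-1}{r}f'-\frac{\omega}{r^2}f+Imf=0\qquad\text{for }r\ne r_2 .
\end{equation}

If $\omega=0$, the bounded solutions of \eqref{eq:mode} on $(0,r_2)$, and those on $(r_2,\infty)$, are the multiples of $w$. By continuity $f$ is a multiple of $w$ on $(0,\infty)$. But $w/w'$ is not $C^1$ at $r_2$, where $w''$ jumps. Hence $f=0$.

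Otherwise $\omega\ge N-1$. Since $w'$ solves \eqref{eq:mode} with $N-1$ in place of $\omega$, the continuous function
\[
W:=r^{N-1}(w')^2qq'=r^{N-1}\Big(ff'-\frac{w''}{w'}f^2\Big)
\]
satisfies
\[
W'=r^{N-1}(w')^2(q')^2+(\omega-N+1)\,r^{N-3}f^2\ge0\qquad\text{for }r\ne r_2 .
\]
As $r\to0$ we have $f=O(r^2)$ and $f'=O(r)$, because $\nabla\phi(0)=0$ and $\int Y=0$, while $w'\sim-Iw(0)r/N$. So $W\to0$ and $q\to0$. As $r\to\infty$, the bounded solution $f$ of the modified Bessel equation \eqref{eq:mode} decays exponentially together with $f'$, and $w''/w'$ is bounded by \eqref{eq:w} and \eqref{eq:ode}. So $W\to0$ again. Therefore $W\equiv0$, whence $q'\equiv0$ and $q\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Step 1. We have $\sigma\le\|U-w\|_{L^\infty(\Omega_\eps\cap B_{2r_2})}+C\eps$.}

On $\partial\Omega$ one has $|x\cdot\nu|\le C|x|^2$. Hence $|x\cdot\nu|\le C\eps|x|^2$ on $\partial\Omega_\eps$, and there
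\[
|\partial_\nu(U-w)|=|\partial_\nu w|\le C\eps|x||w'|\le C_1\eps .
\]
The function $\eta:=\big((1-\dist(x,\partial\Omega_\eps))^+\big)^3$ is $C^2$ in $\overline\Omega_\eps$, with $0\le\eta\le1$, $|\Delta\eta|\le C$ and $\partial_\nu\eta=3$. So each of the two functions $\pm(U-w)-C_1\eps\eta$ has negative outer normal derivative, and attains its maximum at an interior point $x_\pm$. If $|x_\pm|>2r_2$, then by \eqref{eq:incl} we have at that point
\[
\pm\mu\beta\,(U-w)=\pm\Delta(U-w)\pm(I-\mu)\beta w\le C_1\eps\Delta\eta+C\eps\le C\eps .
\]
If $|x_\pm|\le2r_2$, the maximum is at most $\|U-w\|_{L^\infty(\Omega_\eps\cap B_{2r_2})}$. In both cases the claim follows.

\emph{Step 2. Conclusion.} Suppose that $\sigma/\eps\to\infty$ along a sequence $\delta\to0$, and let $\phi_\delta:=(v-w)/\sigma$. By \eqref{eq:vU}, $|\phi_\delta|\le1+o(1)$ on every ball. On a compact set disjoint from $\partial B_{r_2}$ we eventually have $m_{\{v>1\}}=m$, so that
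\[
-\Delta\phi_\delta-Im\phi_\delta=\frac{(\mu-I)mv+h+(a-\Id):D^2v}{\sigma}\longrightarrow0\qquad\text{in }L^p .
\]
By the interior estimate, along a subsequence $\phi_\delta\to\phi$ in $C^1_\loc(\R^N\setminus\partial B_{r_2})$, where $|\phi|\le1$ and $-\Delta\phi=Im\phi$. The maximum of $U$ is attained at $0\in\partial\Omega_\eps$ and $\partial_\nu U(0)=0$. Thus $\nabla v(0)=0$, and so $\nabla\phi(0)=0$.

By Lemma \ref{lem:zeta} we may also assume that $\zeta/\sigma\to Z$ in $C^1(\overline{\Acal'})$. Consequently
\[
\phi_\delta=\frac{\zeta}{\sigma}\int_0^1w'(|x|+s\zeta)\,ds\longrightarrow Zw'\qquad\text{uniformly in }\Acal' .
\]
Therefore $\phi_\delta\to\phi$ locally uniformly in $\R^N$, and $\phi/w'=Z$ is $C^1$ in $\Acal'$. Lemma \ref{lem:nondeg} gives $\phi\equiv0$. This is impossible, because $\sup_{B_{2r_2}}|\phi_\delta|\ge1-o(1)$ by Step 1.
\end{proof}

\section{Polar parametrization of the optimal sets}\label{sec:polar}

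To pass from a $W^{2,p}$ bound on $\zeta$ to a $C^{1,1}$ bound on the free boundary, we use the following estimate at a single point.

\begin{lemma}\label{lem:pointwise}
Let $a_0$ be a constant symmetric matrix with eigenvalues in $[1/2,2]$. Let $z\in W^{2,p}(B_r)$, $g\in L^p(B_r)$ and $c_0\in\R$ satisfy $|a_0:D^2z-c_0|\le|x|^{1/2}g$ almost everywhere. Then
\[
|\nabla z(x)-\nabla z(0)|\le C(N,r)\big(\|z\|_{L^\infty}+|c_0|+\|g\|_{L^p}\big)|x|\qquad\text{for }|x|<r/2 .
\]
\end{lemma}
\begin{proof}
Subtracting $c_0|x|^2/(2\tr a_0)$ from $z$, we may assume that $c_0=0$. Let $K$ be the fundamental solution of $a_0:D^2$, and let $z_1:=K*(\ind{B_r}\,a_0:D^2z)$. Then $|z_1|\le C\|g\|_{L^p}$ in $B_r$. The function $z-z_1$ solves the homogeneous equation, so its Hessian is bounded in $B_{r/2}$ by $C(\|z\|_{L^\infty}+\|g\|_{L^p})$. It remains to consider $z_1$. We have
\[
|y|^{1/2}\,|\nabla K(x-y)-\nabla K(-y)|\le C|x|\big(|y|^{1/2-N}+|x-y|^{1/2-N}\big).
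\]
For $|y|\ge2|x|$ this follows from $|D^2K(y)|\le C|y|^{-N}$, and for $|y|<2|x|$ from $|\nabla K(y)|\le C|y|^{1-N}$. Since $p>2N$, the function $|y|^{1/2-N}$ belongs to $L^{p/(p-1)}_\loc$. H\"older's inequality then gives $|\nabla z_1(x)-\nabla z_1(0)|\le C\|g\|_{L^p}|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By Theorem \ref{thm:rate} and Lemma \ref{lem:zeta},
\begin{equation}\label{eq:small}
\|\zeta\|_{C^1(\Acal')}+\|\zeta\|_{W^{2,p}(\Acal')}+\|g_0\|_{C^{0,1/2}(\Acal')}+\|g_1\|_{C^{0,1/2}(\Acal')}\le C\eps .
\end{equation}
In particular, in $\Acal'$ the function $d=|x|+\zeta$ has radial derivative at least $1/2$. By the implicit function theorem, $\Sigma:=\{x\in\Acal':d(x)=r_2\}$ is parametrized by $X(\theta)=(r_2+\rho(\theta))\theta$, with $\rho\in C^1(\sphere^{N-1})$ and
\begin{equation}\label{eq:rho}
\rho=-\zeta\circ X,\qquad\nabla\rho=-(r_2+\rho)\,\frac{\xi-(\xi\cdot\theta)\theta}{1+\xi\cdot\theta},\qquad\text{where }\xi:=(\nabla\zeta)\circ X .
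\end{equation}
Recall that $E\cap\Acal'=\{x\in\Omega_\eps\cap\Acal':d(x)<r_2\}$. Together with \eqref{eq:incl}, this proves \eqref{eq:polar} with $\rho_\delta=\rho$. By \eqref{eq:small} and \eqref{eq:rho}, $\|\rho\|_{C^1}\le C\eps$. By \eqref{eq:rho} again, the $C^{1,1}$ bound follows once we show that
\begin{equation}\label{eq:lip}
|\nabla\zeta(x)-\nabla\zeta(x_0)|\le C\eps|x-x_0|\qquad\text{for all }x,x_0\in\Sigma .
\end{equation}

Fix $x_0\in\Sigma$ and set
\[
z:=\zeta-\frac{\tau}{2}\big((r_2-d)^+\big)^2,\qquad\tau:=\frac{g_1(x_0)}{Q(x_0)}=O(\eps).
\]
Then $\nabla z=\nabla\zeta$ on $\Sigma$, $\|z\|_{W^{2,p}(\Acal')}\le C\eps$, and
\[
a:D^2z=g_0+(g_1-\tau Q)\ind{\{d<r_2\}}+\tau\,(r_2-d)^+\,a:D^2d .
\]
The function $g_1-\tau Q$ vanishes at $x_0$ and has $C^{0,1/2}$ norm at most $C\eps$. Moreover $(r_2-d)^+\le C|x-x_0|$, and $a$ is uniformly Lipschitz. Hence, in $B_{r_2/8}(x_0)\subset\Acal'$,
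\[
|a(x_0):D^2z-g_0(x_0)|\le C|x-x_0|^{1/2}\big(\eps+\eps|D^2d|+|D^2z|\big).
\]
The last factor has $L^p$ norm at most $C\eps$. So Lemma \ref{lem:pointwise}, centered at $x_0$, gives \eqref{eq:lip} for $|x-x_0|<r_2/16$. For the remaining $x$, \eqref{eq:lip} follows from $|\nabla\zeta|\le C\eps$.
\end{proof}

\begin{remark}\label{rmk:sharp}
For every $\Omega$ the rate in Theorem \ref{thm:shape} is optimal. Indeed, $\nabla v$ is parallel to $X-\nabla\rho$ on $\Sigma$. So at the points of $\Sigma\cap\partial\Omega_\eps$ the Neumann condition gives
\[
\nabla\rho\cdot\nu=x\cdot\nu=\frac\eps2\,D^2\psi(0)x'\cdot x'+O(\eps^2).
\]
Take such a point with $x'$ in the direction of the largest principal curvature at $P_\delta$. This curvature is at least $H_{P_\delta}$, which tends to $\widehat H$, and $\widehat H>0$ since $\Omega$ is bounded. Thus $\|\nabla\rho_\delta\|_{L^\infty}\ge c\,\delta^{1/N}$. Interpolating with the $C^{1,1}$ upper bound, we also obtain $\|\rho_\delta\|_{L^2}\ge c\,\delta^{1/N}$.
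\end{remark}

\end{document}
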